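\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\wdens}{w^*\text{-}\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Large Banach spaces that embed into $c_0(\Gamma)$]{On large Banach spaces that coarsely embed into $c_0(\Gamma)$}
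\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Schlumprecht asked whether a nonseparable Banach space that coarsely embeds into some $c_0(\Gamma)$ must contain a linear copy of $c_0$. We prove that this holds for all spaces whose dual has weak$^*$ density at least $\kappa$ if and only if $\kappa$ has the free subset property $\Fr(\kappa,\omega)$. For every other $\kappa$ we construct a reflexive space of density $\kappa$ that bi-Lipschitz embeds into $c_0(\kappa)$. Consequently, a positive answer for all Banach spaces of density at least $\aleph_\omega$ is equiconsistent with a measurable cardinal, and a positive answer for all sufficiently large spaces is equiconsistent with an $\omega$-Erd\H{o}s cardinal. The last section deals with copies of $c_0(\omega_1)$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of I.~Aharoni \cite{Aharoni}, every separable metric space bi-Lipschitz embeds into $c_0$. Such an embedding therefore says nothing about the linear structure of a separable Banach space. Things change for large spaces. J.~Pelant \cite{Pelant} and A.~Swift \cite{Swift} showed that, for a Banach space, coarse, uniform and bi-Lipschitz embeddability into some $c_0(\Gamma)$ are all equivalent to a uniform version of paracompactness, and J.~Pelant and V.~R\"odl \cite{PR} proved that $\ell_p(\aleph_\omega)$ fails this property for $1\le p<\infty$. P.~H\'ajek and Th.~Schlumprecht \cite{HS} then found that a space of density at least $\beth_\omega$ which coarsely embeds into $c_0(\Gamma)$ contains the spaces $\ell_\infty^n$ uniformly, and that it is isomorphic to some $c_0(\kappa)$ if it also has a symmetric basis. They asked (\cite{HS}, Problem~4) whether a nonseparable Banach space that coarsely embeds into some $c_0(\Gamma)$ has to contain $c_0$, or even $c_0(\omega_1)$.

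Below $\aleph_\omega$ the answer is known to be negative. Building on a theorem of C.~Avart, P.~Komj\'ath and V.~R\"odl about $\ell_1(\aleph_n)$, P.~H\'ajek, M.~Johanis and Th.~Schlumprecht showed that $L_p(\mu)$, $1\le p<\infty$, embeds into some $c_0(\Gamma)$ exactly when its density is less than $\aleph_\omega$ (\cite{HJS}, Theorem~18 and Corollary~26). They also proved that the spaces $\ell_\infty^n$ appear as soon as the density reaches $\aleph_\omega$ (\cite{HJS}, Corollary~21). What remains of the problem is whether, at $\aleph_\omega$ or at any larger density, these finite-dimensional subspaces can be replaced by $c_0$ itself.

Our aim is to answer this question. It turns out to be governed by a classical property of cardinals, the free subset property $\Fr(\kappa,\lambda)$, which is defined in section~\ref{s:free}. We show that under $\Fr(\kappa,\lambda)$, every basic sequence of length $\kappa$ in a space that coarsely embeds into $c_0(\Gamma)$ has a subfamily spanning $c_0(\lambda)$ (Theorem~\ref{rigidity}). In the other direction, whenever $\Fr(\kappa,\omega)$ fails, we build a reflexive space of density $\kappa$ that bi-Lipschitz embeds into $c_0(\kappa)$. Together, these results characterize in ZFC the weak$^*$ densities of the dual which force a copy of $c_0$, and under GCH the densities which do so (Theorem~\ref{main}). In particular, it is consistent that the problem has reflexive counterexamples of every density, whereas a positive answer from $\aleph_\omega$ on has exactly the consistency strength of a measurable cardinal (Corollary~\ref{independence}). The free subset property was used earlier in Banach space theory to extract unconditional sequences from long weakly null sequences \cite{DLT,LT}.

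The paper ends with the second half of the problem. In ZFC, $\Fr(\kappa,\omega_1)$ suffices to produce $c_0(\omega_1)$. We show that it is also necessary under Martin's axiom for $\aleph_1$ dense sets (Theorem~\ref{omega1}).

\section{Metric and combinatorial notions}

All Banach spaces are real and infinite-dimensional, and ``$X$ contains $Y$'' means that $X$ has a subspace linearly isomorphic to $Y$. We write $\dens X$ for the density of $X$ and $\wdens X^*$ for the least cardinality of a weak$^*$ dense subset of $X^*$. An ordinal is identified with the set of its predecessors, $[S]^{<\omega}$ is the set of finite subsets of $S$, and $\ind{S}$ is the indicator function of $S$. Our reference for set theory is \cite{Jech}.

\subsection{Embeddings into $c_0(\Gamma)$}

A map $f$ between Banach spaces is a \emph{coarse embedding} if there are nondecreasing functions $\rho_1,\rho_2\colon[0,\infty)\to[0,\infty)$ with $\lim_{t\to\infty}\rho_1(t)=\infty$ such that, for all $x$ and $y$,
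$$\rho_1(\|x-y\|)\le \|f(x)-f(y)\|\le \rho_2(\|x-y\|).$$
It is a \emph{bi-Lipschitz embedding} with distortion at most $C$ if one can take $\rho_1(t)=at$ and $\rho_2(t)=Cat$ for some $a>0$. It is a \emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ are uniformly continuous.

\begin{defi}
Let $D>0$. A \emph{$D$-Stone partition} of a normed space is a partition into sets of diameter at most $D$, called \emph{cells}, such that each closed ball of radius $1$ meets only finitely many cells.
\end{defi}

The next statement is a version of the criteria of Pelant \cite{Pelant} and Swift \cite{Swift} (see also \cite{HJS}, Theorem~14). We prove it in the form that we need.

\begin{prop}\label{stone}
Let $X$ be a Banach space.
\begin{enumerate}[(i)]
\item If $X$ coarsely or uniformly embeds into some $c_0(\Gamma)$, then $X$ has a $D$-Stone partition for some $D>0$.
\item If a dense linear subspace of $X$ has a $D$-Stone partition, then $X$ bi-Lipschitz embeds into $c_0(\dens X)$ with distortion at most $4(D+2)$.
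\end{enumerate}
\end{prop}

\begin{proof}
(i) For either kind of embedding $f$, there are $r,a,R>0$ such that $\|x-y\|\le r$ implies $\|f(x)-f(y)\|\le a$, and $\|f(x)-f(y)\|\le 4a$ implies $\|x-y\|\le R$. Rescaling the domain and the range, we assume that $r=a=1$. Let $c(x)$ be obtained by rounding each coordinate of $f(x)$ towards $0$ to an even integer. The fibers of $c$ have diameter at most $R$. If $\|y-x\|\le1$, then $c(y)$ is bounded by $\|f(x)\|+1$ and is supported by the finite set $\{\gamma : |f(x)(\gamma)|\ge1\}$. So the fibers of $c$ form an $R$-Stone partition.

(ii) Let $\cP$ be a $D$-Stone partition of the dense subspace $E$. For $k\in\Z$ and $P\in\cP$ with $\dist(0,P)\ge2$, put
$$h_{k,P}(x)=\max\{0,\ 2^k-\dist(x,2^kP)\},\qquad x\in E.$$
This function is $1$-Lipschitz, is bounded by $2^k$, and vanishes at $x$ if $2^k\ge\|x\|$. For fixed $k$ and $x$, it is nonzero for only finitely many $P$. Hence $h=(h_{k,P})_{k,P}$ is a $1$-Lipschitz map from $E$ to a space $c_0(\Gamma)$.

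Let $x\neq y$ in $E$ with $\|x\|\ge\|y\|$. Choose $k$ so that
$$2(D+2)2^k\le\|x-y\|<4(D+2)2^k,$$
and let $P$ be the cell of $2^{-k}x$. Since $\|2^{-k}x\|\ge D+2$, we have $\dist(0,P)\ge2$. Moreover $h_{k,P}(x)=2^k$ and $h_{k,P}(y)=0$, which gives the distortion bound. Finally, $h$ extends by continuity to $X$, and its range uses at most $\dens X$ coordinates.
\end{proof}

In particular, ``coarsely'', ``uniformly'' and ``bi-Lipschitz'' are interchangeable in all our statements about embeddability into $c_0(\Gamma)$.

\subsection{Set mappings and the free subset property}\label{s:free}

A \emph{set mapping} on a set $\Omega$ is a map $\psi$ from $[\Omega]^{<\omega}$ to the subsets of $\Omega$. We call it \emph{countable} if all its values are at most countable. For $S\subset\Omega$ we put
$$\psi[S]=\bigcup\{\psi(s) : s\in[S]^{<\omega}\}.$$
A set $A\subset\Omega$ is \emph{free} for $\psi$ if $\alpha\notin\psi[A\setminus\{\alpha\}]$ for every $\alpha\in A$.

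\begin{defi}
Let $\kappa$ and $\lambda$ be infinite cardinals. The \emph{free subset property} $\Fr(\kappa,\lambda)$ holds if every countable set mapping on $\kappa$ has a free set of cardinality $\lambda$.
\end{defi}

This is equivalent to the usual definition in terms of algebras with countably many operations. It implies that $\kappa$ is uncountable, and it passes from $\kappa$ to all larger cardinals. Recall that the \emph{$\lambda$-Erd\H{o}s cardinal} is the least $\kappa$ satisfying $\kappa\to(\lambda)^{<\omega}_2$. When it exists, it is strongly inaccessible. The following known facts will serve only to interpret our results.

\begin{thm}\label{known}\
\begin{enumerate}[(i)]
\item If $\lambda$ is an infinite cardinal and $\kappa\to(\lambda)^{<\omega}_2$, then $\Fr(\kappa,\lambda)$ holds \cite{Devlin}.
\item If $\Fr(\kappa,\omega)$ holds, then $\kappa\to(\omega)^{<\omega}_2$ holds in the constructible universe $L$ \cite{Devlin,DevlinParis}.
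\item The least $\kappa$ satisfying $\Fr(\kappa,\omega)$, if there is one, is a limit cardinal \cite[1.2]{Koepke}.
\item If $\Fr(\aleph_\omega,\omega)$ holds, then there is an inner model with a measurable cardinal \cite{Koepke}. Conversely, $\Fr(\aleph_\omega,\omega)$ is consistent with GCH relative to a measurable cardinal (\cite{Koepke,DT}; see \cite{DLT}, sections 3 and 4.2).
\end{enumerate}
\end{thm}

We now prove three combinatorial lemmas. The first one is a variant, with intervals, of Kuratowski's free set theorem \cite{Kuratowski}.

\begin{lem}\label{intervals}
Let $n\ge1$ and let $\psi$ be a countable set mapping on $\omega_n$. There is $u=\{\xi_1<\dots<\xi_n\}\subset\omega_n$ such that, with $\xi_{n+1}=\omega_n$,
$$\psi(u\setminus\{\xi_i\})\cap[\xi_i,\xi_{i+1})=\emptyset\quad\text{for } 1\le i\le n.$$
\end{lem}

\begin{proof}
For $n=1$, take $\xi_1$ above $\psi(\emptyset)$. Let $n\ge2$. The ordinals $\xi<\omega_n$ with $\psi[\xi]\subset\xi$ form a closed unbounded set, so one of them, say $\xi_n$, has cofinality $\omega_{n-1}$. Let $(\eta_\nu)_{\nu<\omega_{n-1}}$ be strictly increasing, continuous and cofinal in $\xi_n$, with $\eta_0=0$. For $s\in[\omega_{n-1}]^{<\omega}$, let $\psi'(s)$ be the set of all $\nu$ such that $[\eta_\nu,\eta_{\nu+1})$ meets $\psi(\{\eta_\mu:\mu\in s\}\cup\{\xi_n\})$. The induction hypothesis applied to $\psi'$ gives $\nu_1<\dots<\nu_{n-1}$, and we put $\xi_i=\eta_{\nu_i}$ for $i<n$. The conclusion holds for $i<n$ by the definition of $\psi'$, and for $i=n$ by the choice of $\xi_n$.
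\end{proof}

The second lemma shows that $\Fr(\kappa,\lambda)$ gives some control over set mappings with uncountable values.

\begin{lem}\label{graded}
Assume $\Fr(\kappa,\lambda)$. For each $m\le\omega$, let $\psi_m$ be a set mapping on $\kappa$ whose values have cardinality at most $\aleph_m$. Then there is $A\subset\kappa$ with $|A|=\lambda$ such that
$$\big|F\cap\psi_m[A\setminus F]\big|\le m\quad\text{for all } F\subset A\text{ and all } m\le\omega.$$
\end{lem}

\begin{proof}
Enlarging the values of $\psi_m$ for $m<\omega$, we may assume that $\psi_\omega(s)\subset\bigcup_{m<\omega}\psi_m(s)$ for all $s$. It is then enough to treat finite $m$.

Every set of cardinality at most $\aleph_m$ carries a countable set mapping $\theta$ with no free set of size $m+1$. This is the other half of Kuratowski's theorem. Indeed, for $m=0$ let $\theta(\emptyset)$ be the whole set. To pass from $m$ to $m+1$, fix such a mapping $\theta^\beta$ on each $\beta<\omega_{m+1}$, and put $\theta(\emptyset)=\emptyset$ and $\theta(t\cup\{\beta\})=\theta^\beta(t)$ for $t\in[\beta]^{<\omega}$.

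For $m<\omega$ and $s\in[\kappa]^{<\omega}$, fix such a mapping $\theta_{m,s}$ on the set $\psi_m[s]$. Then
$$\psi(u)=\bigcup\{\theta_{m,s}(t) : m<\omega,\ s\subset u,\ t\subset u\cap\psi_m[s]\}$$
is a countable set mapping on $\kappa$. Let $A$ be a free set for $\psi$ of cardinality $\lambda$. Suppose that $m+1$ points of a set $F\subset A$ lie in $\psi_m[A\setminus F]$. They all lie in $\psi_m[s]$ for some finite $s\subset A\setminus F$. So one of them, say $\alpha$, belongs to $\theta_{m,s}(t)$, where $t$ consists of some of the others. Then $\alpha\in\psi(s\cup t)$ and $s\cup t\subset A\setminus\{\alpha\}$, a contradiction.
\end{proof}

The last lemma describes what we gain from the failure of $\Fr(\kappa,\lambda)$. We call a set mapping $\varphi$ on $\kappa$ a \emph{finite hull} if its values are finite and $s\subset\varphi(s)\subset\varphi(t)$ whenever $s\subset t$. A sequence $(\alpha_\xi)_{\xi<\lambda}$ in $\kappa$ is \emph{$\varphi$-descending} if
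$$\alpha_\xi\notin\varphi[\{\alpha_\eta:\xi<\eta<\lambda\}]\quad\text{for all }\xi<\lambda.$$
The choice of least elements in the following proof is a standard device in the study of free sets (compare \cite{Koepke}, section 1).

\begin{lem}\label{hull}
If $\Fr(\kappa,\lambda)$ fails, then there is a finite hull $\varphi$ on $\kappa$ with no $\varphi$-descending sequence of length $\lambda$.
\end{lem}

\begin{proof}
Let $\psi$ be a countable set mapping on $\kappa$ with no free set of cardinality $\lambda$. For $\beta<\kappa$ and $t\in[\kappa]^{<\omega}$, choose a finite set $r(\beta,t)\subset\beta$ with $\beta\in\psi(r(\beta,t)\cup t)$ if there is one, and put $r(\beta,t)=\emptyset$ otherwise. Say that $M\subset\kappa$ is \emph{closed} if it contains $\psi(t)$ and $r(\beta,t)$ for all $t\in[M]^{<\omega}$ and $\beta\in M$. Let $\cl(S)$ be the least closed set containing $S$. It is the union of the countable sets $\cl(s)$, $s\in[S]^{<\omega}$.

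For each finite $s$, write $\cl(s)$ as the union of an increasing sequence of finite sets $c_n(s)\supset s$, $n<\omega$, and define
$$\varphi(u)=\bigcup_{s\subset u}c_{|u|}(s),\qquad u\in[\kappa]^{<\omega}.$$
Then $\varphi$ is a finite hull, and $\varphi[S]=\cl(S)$ for every infinite $S$.

Suppose that $(\alpha_\xi)_{\xi<\lambda}$ is $\varphi$-descending. Its terms are distinct, so its tails are infinite, and the closed sets $M_\xi=\cl(\{\alpha_\eta:\eta\ge\xi\})$ decrease strictly. Put $\beta_\xi=\min(M_\xi\setminus M_{\xi+1})$. We claim that
\begin{equation}\label{good}
\beta_\xi\notin\psi[\beta_\xi\cup M_{\xi+1}].
\end{equation}
Otherwise $\beta_\xi\in\psi(r(\beta_\xi,t)\cup t)$ for some finite $t\subset M_{\xi+1}$. As $M_\xi$ is closed and $\beta_\xi$ is minimal, $r(\beta_\xi,t)\subset M_\xi\cap\beta_\xi\subset M_{\xi+1}$. As $M_{\xi+1}$ is closed, we get $\beta_\xi\in M_{\xi+1}$, which is false.

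The ordinals $\beta_\xi$ are distinct. By the Erd\H{o}s--Dushnik--Miller theorem $\lambda\to(\lambda,\omega)^2$, the map $\xi\mapsto\beta_\xi$ is increasing on some $H\subset\lambda$ of cardinality $\lambda$. For $\eta\neq\xi$ in $H$ we then have $\beta_\eta\in\beta_\xi\cup M_{\xi+1}$. By \eqref{good}, the set $\{\beta_\xi:\xi\in H\}$ is free for $\psi$, a contradiction.
\end{proof}

\section{Long basic sequences and an estimate for functionals}

Let $b\ge1$. A family $(x_\alpha)_{\alpha<\kappa}$ of unit vectors is a \emph{$b$-basic sequence} of length $\kappa$ if $\|y\|\le b\|y+z\|$ whenever $\beta<\kappa$, $y\in\spn\{x_\alpha:\alpha<\beta\}$ and $z\in\spn\{x_\alpha:\alpha\ge\beta\}$. It is \emph{basic} if it is $b$-basic for some $b$. In that case, for finitely supported scalars,
\begin{equation}\label{lower}
\max_\alpha|a_\alpha|\le2b\Big\|\sum_\alpha a_\alpha x_\alpha\Big\|.
\end{equation}
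Long basic sequences are provided by the transfinite version of Mazur's construction.

\begin{prop}[\cite{HMVZ}, p.~135]\label{mazur}
If $\kappa$ is uncountable and $\wdens X^*\ge\kappa$, then $X$ has a $1$-basic sequence of length $\kappa$.
\end{prop}

We also recall that $\wdens X^*=\dens X$ when $X$ is reflexive, or more generally weakly compactly generated, and that for every Banach space $X$,
\begin{equation}\label{densities}
\wdens X^*\le\dens X\le2^{\wdens X^*}.
\end{equation}

Suppose that $X$ has a $D$-Stone partition $\cP$ and a $b$-basic sequence $(x_\alpha)_{\alpha<\kappa}$. For $s\in[\kappa]^{<\omega}$, we denote by $\cP(s)$ the set of cells that meet one of the closed balls of radius $1$ centered at the points $\sum_{\alpha\in s}\pm x_\alpha$. Thus $\cP(s)$ is finite, and
\begin{equation}\label{cells}
\text{the cell of }\sum_{\alpha\in u}\pm x_\alpha\text{ belongs to }\cP(u\setminus\{\beta\})\text{ for every }\beta\in u.
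\end{equation}
The next estimate will play the role of weak nullity.

\begin{prop}\label{small}
In this situation, for every $x^*\in X^*$ with $\|x^*\|\le1$ and every $n\ge1$,
$$\big|\{\alpha<\kappa : |x^*(x_\alpha)|>bD/n\}\big|<\aleph_n.$$
In particular, $x^*(x_\alpha)\neq0$ for at most $\aleph_\omega$ indices $\alpha$.
\end{prop}

\begin{proof}
Suppose not. After changing the sign of $x^*$ if necessary and passing to a subsequence, we may assume that $x^*(x_\alpha)>bD/n$ for all $\alpha<\omega_n$. Write $x_u=\sum_{\alpha\in u}x_\alpha$. For each cell $P$, choose an $n$-element set $t_P\subset\omega_n$ with $x_{t_P}\in P$ if there is one, and put $t_P=\emptyset$ otherwise. Apply Lemma~\ref{intervals} to
$$\psi(s)=\bigcup_{P\in\cP(s)}t_P$$
to obtain $u=\{\xi_1<\dots<\xi_n\}$. Let $P$ be the cell of $x_u$. Then $|t_P|=n$, and by \eqref{cells} we have $t_P\subset\psi(u\setminus\{\xi_i\})$ for every $i$. So $t_P$ misses all the intervals $[\xi_i,\xi_{i+1})$, which means that $\max t_P<\min u$. It follows that
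$$bD<x^*(x_{t_P})\le\|x_{t_P}\|\le b\|x_{t_P}-x_u\|\le bD,$$
which is absurd.
\end{proof}

\section{The rigidity result}

Here is the positive half of our answer.

\begin{thm}\label{rigidity}
Assume $\Fr(\kappa,\lambda)$, and let $X$ be a Banach space that coarsely embeds into some $c_0(\Gamma)$. Then every basic sequence of length $\kappa$ in $X$ has a subfamily equivalent to the unit vector basis of $c_0(\lambda)$.
\end{thm}

Let us first draw the consequences for arbitrary large spaces.

\begin{cor}\label{large}
Let $X$ be a Banach space that coarsely embeds into some $c_0(\Gamma)$, and let $\lambda$ be an infinite cardinal. Then $X$ contains $c_0(\lambda)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Fr(\kappa,\lambda)$ holds and $\wdens X^*\ge\kappa$.
\item $\Fr(\kappa,\lambda)$ holds and $\dens X>2^\mu$ for every cardinal $\mu<\kappa$.
\item $\dens X$ is at least the $\lambda$-Erd\H{o}s cardinal.
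\end{enumerate}
\end{cor}

\begin{proof}
Case (i) follows from Theorem~\ref{rigidity} and Proposition~\ref{mazur}. Case (ii) reduces to (i) by \eqref{densities}. Case (iii) reduces to (ii) by Theorem~\ref{known}~(i), since the $\lambda$-Erd\H{o}s cardinal is strongly inaccessible.
\end{proof}

The proof of Theorem~\ref{rigidity} runs as follows. By \eqref{cells}, the cell of a sum $x=\sum_j\eps_jx_{\alpha_j}$ is determined, up to finitely many possibilities, by all the indices but one, whichever one is omitted. If the indices come from a suitable free set, this cell therefore cannot confine them to small sets. Arguments of this kind, for a fixed number of summands, go back to \cite{PR} and are used in \cite{HS,HJS} to bound the difference of two sums. We need to bound $x$ itself, and to do so for all finite sums from one infinite family. Proposition~\ref{small} makes this possible: it shows that the cell of $x$ contains another sum on which a functional norming $x$ is at most $bD$.

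\begin{proof}[Proof of Theorem~\ref{rigidity}]
Let $\cP$ be a $D$-Stone partition of $X$, given by Proposition~\ref{stone}, and let $(x_\alpha)_{\alpha<\kappa}$ be $b$-basic.

A \emph{pattern} is a tuple $\pi=(P,(\eps_j,m_j)_{j=1}^n)$, where $P\in\cP$, $n\ge1$, $\eps_j\in\{-1,1\}$ and $m_j\le\omega$. We say that $\pi$ is \emph{thin} if there are sets $E^\pi_1,\dots,E^\pi_n\subset\kappa$, with $|E^\pi_j|\le\aleph_{m_j}$, such that for all $\beta_1,\dots,\beta_n<\kappa$,
\begin{equation}\label{thin}
\sum_{j=1}^n\eps_jx_{\beta_j}\in P\quad\Longrightarrow\quad\beta_j\in E^\pi_j\ \text{ for some }j.
\end{equation}
We fix such sets for every thin pattern. For $s\in[\kappa]^{<\omega}$ and $m\le\omega$, let $\psi_m(s)$ be the union of the sets $E^\pi_j$, where $\pi$ runs through the thin patterns whose cell belongs to $\cP(s)$, and $j$ runs through the indices with $m_j=m$. This union is countable, so $|\psi_m(s)|\le\aleph_m$. Let $A$ be the set given by Lemma~\ref{graded}.

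We now select the subfamily. If $\lambda=\omega$, put $I=\{1,2,\dots\}$, $m(i)=2^i$ and $\delta_i=2^{-i}$. If $\lambda>\omega$, put $I=\lambda$, $m(i)=\omega$ and $\delta_i=0$. In both cases $\sum_{i\in I}\delta_i\le1$, and by Proposition~\ref{small},
\begin{equation}\label{exceptional}
\big|\{\beta<\kappa:|x^*(x_\beta)|>bD\delta_i\}\big|\le\aleph_{m(i)}\quad\text{whenever }\|x^*\|\le1.
\end{equation}
In both cases, $A$ also contains pairwise disjoint sets $F_i$, $i\in I$, with $|F_i|>m(i)$. By the choice of $A$, we can pick
\begin{equation}\label{choice}
\alpha_i\in F_i\setminus\psi_{m(i)}[A\setminus F_i],\qquad i\in I.
\end{equation}

Fix distinct $i_1,\dots,i_n\in I$ and signs $\eps_1,\dots,\eps_n$. Let $x=\sum_{j=1}^n\eps_jx_{\alpha_{i_j}}$, let $P$ be the cell of $x$, and let $\pi=(P,(\eps_j,m(i_j))_{j=1}^n)$. We claim that $\pi$ is not thin. Otherwise \eqref{thin} gives $j$ with $\alpha_{i_j}\in E^\pi_j$. The set $s=\{\alpha_{i_l}:l\neq j\}$ is contained in $A\setminus F_{i_j}$, and $P\in\cP(s)$ by \eqref{cells}. Hence $\alpha_{i_j}\in\psi_{m(i_j)}(s)$, contrary to \eqref{choice}.

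Choose $x^*$ of norm one with $x^*(x)=\|x\|$. Since $\pi$ is not thin, the sets appearing in \eqref{exceptional} for $i=i_1,\dots,i_n$ do not satisfy \eqref{thin}. So there are $\beta_1,\dots,\beta_n<\kappa$ such that
$$y=\sum_{j=1}^n\eps_jx_{\beta_j}\in P\quad\text{and}\quad|x^*(x_{\beta_j})|\le bD\delta_{i_j}\ \text{ for all }j.$$
Therefore
$$\|x\|=x^*(x-y)+x^*(y)\le D+bD\sum_{j=1}^n\delta_{i_j}\le(1+b)D.$$
By convexity and \eqref{lower}, all finitely supported scalars $(a_i)_{i\in I}$ satisfy
$$\frac1{2b}\max_i|a_i|\le\Big\|\sum_{i\in I}a_ix_{\alpha_i}\Big\|\le(1+b)D\max_i|a_i|.$$
Since $|I|=\lambda$, the proof is complete.
\end{proof}

In Corollary~\ref{large}~(i), the weak$^*$ density of $X^*$ cannot be replaced by the density of $X$ without some assumption on cardinal arithmetic. This can be seen on a space constructed by J.~Hagler.

\begin{prop}\label{hagler}
There is a Banach space of density $\mathfrak c=2^{\aleph_0}$ which does not contain $c_0$ and bi-Lipschitz embeds into $c_0(\mathfrak c)$.
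\end{prop}

\begin{proof}
Let $X$ be the dual of the separable space of \cite{Hagler}. It is proved there that $X$ has the Schur property and has a separable closed subspace $Y$ with $X/Y$ isomorphic to $c_0(\mathfrak c)$. Let $Q$ be the quotient map and let $\cP$ be a $D$-Stone partition of $X/Y$. For $P\in\cP$, fix $x_P\in Q^{-1}(P)$ and a dense sequence $(u^P_n)_n$ in $x_P+Y$. Each $x\in Q^{-1}(P)$ is at distance at most $D$ from $x_P+Y$. Let $n(x)$ be the least $n$ with $\|x-u^P_n\|\le D+3$, and partition $X$ according to the pair $(P,n(x))$.

The cells have diameter at most $2D+6$. A closed ball $B$ of radius $1$ meets finitely many sets $Q^{-1}(P)$. If $x_0\in B\cap Q^{-1}(P)$ and $\|x_0-u^P_{n_0}\|\le D+1$, then $n(x)\le n_0$ for all $x\in B\cap Q^{-1}(P)$. So we have a Stone partition, and Proposition~\ref{stone} applies.
\end{proof}

\begin{remark}
Forcing with the countable chain condition preserves $\Fr(\kappa,\lambda)$, because every new countable set mapping is pointwise contained in an old one. So if $\Fr(\aleph_\omega,\omega)$ is consistent, it is consistent with $\mathfrak c>\aleph_\omega$. In such a model, the space of Proposition~\ref{hagler} has density greater than $\aleph_\omega$.
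\end{remark}

\section{Reflexive spaces of Tsirelson type}\label{s:tsirelson}

Fix an uncountable cardinal $\kappa$ and a finite hull $\varphi$ on $\kappa$. We associate with $\varphi$ a Banach space $X_\varphi$ that always embeds into $c_0(\kappa)$, and that is reflexive when there is no infinite $\varphi$-descending sequence. As in Tsirelson's original construction \cite{Tsirelson}, we use the smallest pointwise compact convex set which is stable under a certain operation followed by division by $2$. We then convexify, as in \cite{FJ}. Our operation does not add up successive blocks. It is designed to produce a Stone partition.

We give $\R^\kappa$ the product topology and denote its unit vectors by $e_\alpha$. A set $B\subset\R^\kappa$ is \emph{solid} if $z\in B$ and $|w|\le|z|$ imply $w\in B$. For $B\subset[-1,1]^\kappa$, let $B^\sharp$ be the set of all $z\in[-1,1]^\kappa$ such that
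\begin{equation}\label{sharp}
\forall\alpha\in\supp z\quad\exists S\subset\kappa:\qquad\alpha\notin\varphi[S]\ \text{ and }\ z\ind{\kappa\setminus S}\in B.
\end{equation}
The operation $B\mapsto B^\sharp$ is increasing and preserves solidity. It also preserves compactness. Indeed, if $B$ is compact, then for each $\alpha$ the pairs $(z,S)$ satisfying the two conditions in \eqref{sharp} form a closed subset of $[-1,1]^\kappa\times\{0,1\}^\kappa$. Its projection $B_\alpha$ on the first factor is compact, and $B^\sharp=\bigcap_\alpha\big(B_\alpha\cup\{z\in[-1,1]^\kappa:z(\alpha)=0\}\big)$.

Let $K$ be the intersection of all compact convex solid sets $B\subset[-1,1]^\kappa$ that contain every $e_\alpha$ and satisfy $\frac12B^\sharp\subset B$. The whole cube is such a set, and $K$ is the smallest one. Put
$$K_0=\{te_\alpha : |t|\le1,\ \alpha<\kappa\}\cup\tfrac12K^\sharp.$$
This is a compact solid subset of $K$. Its closed convex hull $K_1$ is solid, being invariant under multiplication by elements of $[-1,1]^\kappa$, and $\frac12K_1^\sharp\subset\frac12K^\sharp\subset K_1$. So $K_1=K$ by minimality. In particular,
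\begin{equation}\label{barycenter}
\text{every } z\in K\text{ is the barycenter of a Radon probability on }K_0.
\end{equation}

Let $N\colon\R^\kappa\to[0,\infty]$ be the Minkowski functional of $K$. It is convex and lower semicontinuous, it increases with $|z|$, and $\|z\|_\infty\le N(z)\le\|z\|_1$. We define $X_\varphi$ as the completion of $c_{00}(\kappa)$ for the $2$-convexification of $N$, that is, for the norm
$$\|x\|=N(x^2)^{1/2}.$$
Then $(e_\alpha)_{\alpha<\kappa}$ is a normalized $1$-unconditional basis of $X_\varphi$, so $\dens X_\varphi=\kappa$. Moreover,
\begin{equation}\label{upper}
\Big\|\sum_{i=1}^n y_i\Big\|^2\le\sum_{i=1}^n\|y_i\|^2\quad\text{for disjointly supported }y_1,\dots,y_n.
\end{equation}

\begin{prop}\label{embeds}
For every finite hull $\varphi$ on $\kappa$, the space $X_\varphi$ bi-Lipschitz embeds into $c_0(\kappa)$ with distortion at most $24$.
\end{prop}

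\begin{proof}
For $y\in c_{00}(\kappa)$, consider
$$C(y)=\bigcap\big\{\varphi(s) : s\in[\kappa]^{<\omega},\ \|y\ind{\kappa\setminus s}\|\le1\big\}.$$
This set is finite, since $s=\supp y$ is allowed. Let $v=y\ind{\kappa\setminus C(y)}$. For each $\alpha\in\supp v$ there is a finite $s$ with $\alpha\notin\varphi(s)=\varphi[s]$ and $\|y\ind{\kappa\setminus s}\|\le1$. Then $v^2\ind{\kappa\setminus s}\in K$, and $|v(\alpha)|\le1$ because $\alpha\notin s$. This shows that $v^2\in K^\sharp\subset2K$, so $\|v\|\le\sqrt2$.

Let $q(y)$ be obtained by rounding each coordinate of $y\ind{C(y)}$ towards $0$ to an integer multiple of $1/(2|C(y)|)$, with $q(y)=0$ if $C(y)$ is empty. Then $\|y-q(y)\|\le\sqrt2+\frac12<2$, so the fibers of $q$ have diameter at most $4$.

Now fix $x\in c_{00}(\kappa)$ and let $s=\supp x$. If $\|y-x\|\le1$, then $\|y\ind{\kappa\setminus s}\|\le1$, and hence $C(y)\subset\varphi(s)$. As $\|y\|_\infty\le\|x\|+1$, this leaves finitely many possibilities for $q(y)$. So the fibers of $q$ form a $4$-Stone partition of $(c_{00}(\kappa),\|\cdot\|)$, and we conclude with Proposition~\ref{stone}.
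\end{proof}

\begin{prop}\label{reflexive}
If there is no $\varphi$-descending sequence of length $\omega$, then $X_\varphi$ is reflexive.
\end{prop}

\begin{proof}
For $z\in\R^\kappa$ with $N(z)<\infty$, and for a countable set $Z\subset\kappa$, put
$$\tau(z)=\inf_{s\in[\kappa]^{<\omega}}N(z\ind{\kappa\setminus s})\quad\text{and}\quad T(Z)=\sup_{z\in K}\tau(z\ind{Z}).$$
Then $\tau$ is a seminorm and $0\le T(Z)\le1$. The main point is to show that $T(Z)=0$ for every countable $Z$.

Suppose not. Then there is a countable $Z$ with $T(Z)>0$ such that
\begin{equation}\label{minimal}
Z'\subset Z\ \text{ and }\ T(Z')>0\quad\Longrightarrow\quad Z\subset\varphi[Z'].
\end{equation}
Indeed, otherwise we could choose countable sets $Z_0\supset Z_1\supset\cdots$ with $T(Z_n)>0$, and points $\alpha_n\in Z_n\setminus\varphi[Z_{n+1}]$. The sequence $(\alpha_n)$ would be $\varphi$-descending.

Let $w\in K^\sharp$ with $w\ind{Z}\neq0$. Pick $\alpha\in Z\cap\supp w$, and let $S$ be given by \eqref{sharp}, so that $\alpha\notin\varphi[S]$ and $w\ind{\kappa\setminus S}\in K$. By \eqref{minimal} we have $T(Z\cap S)=0$. As $w/2\in K$, this gives $\tau(w\ind{Z\cap S})=0$, and therefore
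$$\tau(w\ind{Z})\le\tau(w\ind{\kappa\setminus S}\ind{Z})\le T(Z).$$
Since $\tau(e_\alpha)=0$ for all $\alpha$, we have proved that
\begin{equation}\label{half}
\tau(w\ind{Z})\le\tfrac12T(Z)\quad\text{for all }w\in K_0.
\end{equation}
Now let $z\in K$, and let $\nu$ be a Radon probability on $K_0$ with barycenter $z$. Write $Z$ as the union of an increasing sequence of finite sets $s_n$. The functions $w\mapsto N(w\ind{Z\setminus s_n})$ are convex, lower semicontinuous and bounded by $1$ on $K$, and they decrease to $w\mapsto\tau(w\ind{Z})$. Jensen's inequality, dominated convergence and \eqref{half} give
$$\tau(z\ind{Z})=\lim_nN(z\ind{Z\setminus s_n})\le\lim_n\int_{K_0}N(w\ind{Z\setminus s_n})\,d\nu(w)\le\tfrac12T(Z).$$
Taking the supremum over $z$, we get $T(Z)\le\frac12T(Z)$, a contradiction.

Let now $Z\subset\kappa$ be countably infinite. If $x\in\R^\kappa$ is supported by $Z$ and $\|x\ind{s}\|\le1$ for all finite $s$, then $x^2\in K$ because $K$ is closed. So $\tau(x^2)=0$, and the series $\sum_{\alpha\in Z}x(\alpha)e_\alpha$ converges. Thus $(e_\alpha)_{\alpha\in Z}$ is a boundedly complete basis of its closed span. By \eqref{upper} its normalized block sequences are weakly null, so it is also shrinking. By James' theorem, this span is reflexive. Every separable subspace of $X_\varphi$ lies in such a span, so $X_\varphi$ is reflexive.
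\end{proof}

Putting the two halves together, we obtain our main result.

\begin{thm}\label{main}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Fr(\kappa,\omega)$ holds.
\item Every Banach space $X$ with $\wdens X^*\ge\kappa$ that coarsely embeds into some $c_0(\Gamma)$ contains $c_0$.
\item No reflexive Banach space of density $\kappa$ bi-Lipschitz embeds into $c_0(\kappa)$.
\end{enumerate}
Under GCH, they are also equivalent to the following statement.
\begin{enumerate}
\item[$(\mathrm S_\kappa)$] Every Banach space of density at least $\kappa$ that coarsely embeds into some $c_0(\Gamma)$ contains $c_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{large}~(i) shows that (i) implies (ii). Each of (ii) and $(\mathrm S_\kappa)$ implies (iii), since a reflexive space $X$ does not contain $c_0$ and satisfies $\wdens X^*=\dens X$. If (i) fails, take $\varphi$ from Lemma~\ref{hull} with $\lambda=\omega$. By Propositions~\ref{embeds} and~\ref{reflexive}, the space $X_\varphi$ contradicts (iii).

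Finally, assume GCH and (i), and let $\kappa_0\le\kappa$ be least with $\Fr(\kappa_0,\omega)$. By Theorem~\ref{known}~(iii), we have $2^\mu<\kappa_0$ for all $\mu<\kappa_0$. So Corollary~\ref{large}~(ii) gives $(\mathrm S_\kappa)$.
\end{proof}

\begin{cor}\label{independence}\
\begin{enumerate}[(i)]
\item $(\mathrm S_\kappa)$ holds for some $\kappa$ if and only if $\Fr(\kappa,\omega)$ holds for some $\kappa$. This is equiconsistent with the existence of the $\omega$-Erd\H{o}s cardinal.
\item $(\mathrm S_{\aleph_\omega})$ is equiconsistent with the existence of a measurable cardinal.
\item If $V=L$, then $(\mathrm S_\kappa)$ holds if and only if $\kappa\to(\omega)^{<\omega}_2$.
\item If $L$ has no $\omega$-Erd\H{o}s cardinal, then for every uncountable $\kappa$ some reflexive space of density $\kappa$ bi-Lipschitz embeds into $c_0(\kappa)$.
\end{enumerate}
\end{cor}

\begin{proof}
The previous proof shows, in ZFC, that $(\mathrm S_\kappa)$ implies $\Fr(\kappa,\omega)$. By Corollary~\ref{large}~(ii), $\Fr(\kappa,\omega)$ implies $(\mathrm S_{(2^\kappa)^+})$. All the assertions follow from these two implications, Theorem~\ref{main} and Theorem~\ref{known}.
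\end{proof}

\section{A remark on copies of $c_0(\omega_1)$}

By Corollary~\ref{large}, a space that coarsely embeds into some $c_0(\Gamma)$ contains $c_0(\omega_1)$ once its density reaches the $\omega_1$-Erd\H{o}s cardinal. The spaces $X_\varphi$ show that the free subset property is again the right condition, but here our proof needs an additional axiom. We use the following standard consequence of $\mathrm{MA}_{\aleph_1}$: given a family of $\aleph_1$ compact sets of positive measure for a Radon probability, some uncountable subfamily has a common point.

\begin{thm}\label{omega1}
Assume $\mathrm{MA}_{\aleph_1}$, and let $\kappa$ be uncountable. Then $\Fr(\kappa,\omega_1)$ holds if and only if every Banach space $X$ with $\wdens X^*\ge\kappa$ that coarsely embeds into some $c_0(\Gamma)$ contains $c_0(\omega_1)$.
\end{thm}

\begin{proof}
One implication is Corollary~\ref{large}~(i). Assume that $\Fr(\kappa,\omega_1)$ fails, take $\varphi$ from Lemma~\ref{hull} with $\lambda=\omega_1$, and keep the notation of section~\ref{s:tsirelson}. The space $X_\varphi$ embeds into $c_0(\kappa)$ by Proposition~\ref{embeds}. By \eqref{upper}, each functional vanishes on all but countably many $e_\alpha$, so $\wdens X_\varphi^*=\kappa$. It remains to show that $X_\varphi$ does not contain $c_0(\omega_1)$.

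We first prove that every element of $K$ has countable support. Let $\sigma\le1$ be the supremum of the numbers $t\ge0$ such that some $z\in K$ satisfies $z\ge t$ on an uncountable set. Since $K$ is solid, it suffices to show that $\sigma=0$. Suppose that $\sigma>0$. Choose $z\in K$ with $z\ge\frac34\sigma$ on an uncountable set $A_0$, and represent $z$ by a probability $\nu$ as in \eqref{barycenter}. For each $\alpha\in A_0$, the compact set $\{w\in K_0:w(\alpha)\ge\frac34\sigma\}$ has positive measure. By $\mathrm{MA}_{\aleph_1}$, a single $w\in K_0$ satisfies $w\ge\frac34\sigma$ on an uncountable set $A$. Necessarily $2w\in K^\sharp$. So for each $\alpha\in A$ there is $S_\alpha\subset\kappa$ with
$$\alpha\notin\varphi[S_\alpha]\quad\text{and}\quad2w\ind{\kappa\setminus S_\alpha}\in K.$$
Since $2w\ge\frac32\sigma$ on $A$, the definition of $\sigma$ shows that $A\setminus S_\alpha$ is countable. We can therefore choose recursively $\alpha_\xi\in A\cap\bigcap_{\eta<\xi}S_{\alpha_\eta}$ for all $\xi<\omega_1$. This sequence is $\varphi$-descending, a contradiction.

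Now let $(y_i)_{i<\omega_1}$ be a family in $X_\varphi$ all of whose finite signed sums have norm at most $1$. For each finite $J\subset\omega_1$, the function $\sum_{i\in J}y_i^2$ is the average over all signs of $(\sum_{i\in J}\pm y_i)^2$, so it belongs to $K$. By compactness, the pointwise sum $z=\sum_{i<\omega_1}y_i^2$ belongs to $K$. Its support is countable, and at each point of this support only countably many $y_i$ are nonzero. Hence all but countably many $y_i$ vanish, and $X_\varphi$ does not contain $c_0(\omega_1)$.
\end{proof}

\end{document}
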